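\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dv}{\operatorname{div}}

\title[Mapping degrees into $S^1$-bundles]
{Maps to circle bundles: an exact Finiteness criterion and Realization with a fixed target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{55M25}
\keywords{Mapping degrees, circle bundles, Euler class, strongly inflexible manifolds, finiteness and realization problems}

\begin{document}

\begin{abstract}
Let $E$ be an oriented circle bundle with non-torsion Euler class $e$ over a closed oriented aspherical manifold $N$. Neofytidis, Sun, Tian, Wang and Wang proved that the mapping degree set $D(W,E)$ is finite if $N$ is hyperbolic and $W$ is also a circle bundle. We prove this, with a sharp bound, whenever $N$ has positive simplicial volume and the finite-index subgroups of $\pi_1(N)$ are center-free.

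We then remove the hypothesis on $W$. Let $N$ be a product of aspherical manifolds of dimension at least two with word hyperbolic fundamental groups.
\begin{itemize}
\item[($\mathcal F$)] The set $D(W,E)$ is finite for every closed oriented $W$ if and only if $e\notin\g e$, where $\g$ is the sum of the Lie algebras $\mathfrak{sp}(H^1(\Sigma;\Q))$ over the surface factors $\Sigma$ of $N$. In particular, finiteness can fail over a product of two hyperbolic surfaces.
\item[($\mathcal R$)] If $\dim N\ge3$, the sets $D(W,E)$ are exactly the finite sets when $e\notin\g e$, and exactly the recursively enumerable sets when $e\in\g e$, subject only to containing $0$ and to being symmetric if $E$ has a self-map of degree $-1$.
\end{itemize}
We also give a single circle bundle over an aspherical $3$-manifold that is the target for every recursively enumerable set containing $0$.
\end{abstract}

\maketitle
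\tableofcontents

\section{Introduction}

Unless we say otherwise, manifolds are smooth, closed, connected and oriented, and circle bundles are oriented. For manifolds $M,N$ of equal dimension, put
\[
D(M,N):=\{\deg(f)\mid f\colon M\to N\},\qquad D(N):=D(N,N).
\]
Following Crowley and L\"oh \cite{CL}, we call $N$ \emph{strongly inflexible} if $D(M,N)$ is finite for every $M$. This holds when the simplicial volume $\|N\|$ is positive \cite{Gr}. Circle bundles have zero simplicial volume, so their degree sets need other methods.

Neofytidis, Sun, Tian, Wang and Wang \cite{NSTWW} studied maps from one circle bundle to another; see also the survey \cite{Ne2}. We first sharpen their results in that setting. Our main theorems then deal with maps from arbitrary manifolds.

\subsection{Fiber-preserving maps}
The \emph{fiber subgroup} of a bundle is the image of the fundamental group of the fiber in that of the total space.

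\begin{thmx}[{\cite[Theorem 1.1]{NSTWW}}]\label{A}
Let $E_i\to M_i$, $i=1,2$, be circle bundles over $n$-manifolds, with $M_2$ aspherical. A map $E_1\to E_2$ taking the fiber subgroup into the fiber subgroup is homotopic to a fiber-preserving map.
\end{thmx}

We will need this for torus bundles. In fact the fibers play no role, while asphericity is exactly the right hypothesis.

\begin{thm}\label{fp}\
\begin{enumerate}
\item Theorem \ref{A} holds for bundles over connected CW-complexes, with $M_2$ aspherical, whose fibers are arbitrary connected manifolds.
\item Let $E_2$ be any circle bundle over an $n$-manifold that is not aspherical. Then some map from a trivial circle bundle over an $n$-manifold to $E_2$ is trivial on $\pi_1$ and is not homotopic to a fiber-preserving map.
\end{enumerate}
\end{thm}

Part (1) is a standard use of homotopy lifting; compare \cite[Lemma 1]{Mo} for $T^2$-bundles.

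\subsection{Finiteness of mapping degree sets}

\begin{thmx}[{\cite[Theorem 1.3]{NSTWW}}]\label{B}
If $E$ is a circle bundle with non-torsion Euler class over a hyperbolic manifold, then $D(E',E)$ is finite for every circle bundle $E'$.
\end{thmx}

Self-maps had been treated in \cite{Ne1}, for aspherical bases with hyperbolic fundamental group. The proof of Theorem \ref{B} uses that the Gromov seminorm on $H_2$ of the base is a norm, which fails for products of surfaces. Divisibility can replace this. For $e\in H^2(N;\Z)$, let $\dv(e)\geq0$ generate the subgroup $\langle e,H_2(N;\Z)\rangle$ of $\Z$. It is positive exactly when $e$ is not torsion.

\begin{thm}\label{bundles}
Let $E\to N$ and $E'\to M$ be circle bundles over $n$-manifolds, with Euler classes $e$ and $e'$. Suppose that $N$ is aspherical, that the finite-index subgroups of $\pi_1(N)$ are center-free, and that $e$ is not torsion. If $0\ne d\in D(E',E)$, then $e'$ is not torsion,
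\[
d\cdot\dv(e')\ \text{ divides }\ \delta^2\cdot\dv(e)\quad\text{for some }0\neq\delta\in D(M,N),
\]
and
\begin{equation}\label{seifert}
|d|\cdot\frac{\|N\|^2}{\dv(e)}\le\frac{\|M\|^2}{\dv(e')}.
\end{equation}
In particular, $D(E',E)$ is finite whenever $D(M,N)$ is finite, and $D(E)\subset\{0,\pm1\}$ if $\|N\|>0$.
\end{thm}

Fiberwise coverings give equality in \eqref{seifert}. Over surfaces, \eqref{seifert} is the inequality for the Seifert volume of Brooks and Goldman \cite{BG}. That invariant also shows that a non-trivial circle bundle over a hyperbolic surface is strongly inflexible, which suggests the following question.

\smallskip
\noindent{\bf Problem 1.} Let $N$ be aspherical with $\|N\|>0$. Is every circle bundle over $N$ with non-torsion Euler class strongly inflexible? If not, which ones are?
\smallskip

We answer the first question negatively, and the second completely for products of manifolds of the following two types, which we call \emph{admissible}.
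\begin{itemize}
\item[(H)] Aspherical manifolds of dimension at least $2$ with word hyperbolic fundamental group.
\item[(S)] Locally symmetric spaces given by torsion-free cocompact irreducible lattices in connected center-free semisimple Lie groups of real rank at least $3$, with no compact factor and no factor $\mathrm{SL}_3(\R)$.
\end{itemize}
For a product $N=N_1\times\dots\times N_r$ of admissible manifolds, put
\[
\g=\bigoplus_{\dim N_i=2}\mathfrak{sp}\big(H^1(N_i;\Q)\big).
\]
Each summand acts by derivations on $H^*(N_i;\Q)$, trivially in degrees $0$ and $2$. So $\g$ acts by derivations on $H^*(N;\Q)$. We call $e\in H^2(N;\Z)$ \emph{conical} if $Xe=e$ in $H^2(N;\Q)$ for some $X\in\g$. Torsion classes are conical.

\begin{thm}[Finiteness Theorem]\label{finite}
A circle bundle over a product of admissible manifolds is strongly inflexible if and only if its Euler class is not conical.
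\end{thm}

\begin{cor}\label{cases}
Let $E\to N$ be such a bundle, with rational Euler class $e$.
\begin{enumerate}
\item If $N$ has no surface factor, then $E$ is strongly inflexible if and only if $e\neq0$.
\item If $N=\Sigma\times B$ and $\Sigma$ is the only surface factor, then $E$ fails to be strongly inflexible if and only if $e\in U\otimes H^1(B;\Q)$ for an isotropic subspace $U\subset H^1(\Sigma;\Q)$.
\item If $N=\Sigma_1\times\Sigma_2$ is a product of surfaces and $V_i=H^1(\Sigma_i;\Q)$, then $E$ fails to be strongly inflexible if and only if $e\in V_1\otimes V_2$ and contraction with $e$, using the intersection forms, is a nilpotent endomorphism of $V_1\oplus V_2$.
\end{enumerate}
\end{cor}

\noindent{\bf Remark 1.} Take $e=u_1\times u_2\neq0$ on $\Sigma_1\times\Sigma_2$. Every circle bundle maps to this $5$-manifold $E$ with finitely many degrees, yet some manifold maps to it with infinitely many. So every finite domination invariant vanishes on $E$, and $\|N\|^2/\dv(e)$ has no extension to such an invariant. If $e$ is not conical, then $W\mapsto\max\{|d|:d\in D(W,E)\}$ is a finite domination invariant that is positive on $E$. The lack of such invariants is pointed out in \cite[Section 1.2.1]{NSTWW}.

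\subsection{The realization problem}
Every mapping degree set contains $0$ and is recursively enumerable \cite[Proposition A.1]{LU}. The question of which sets occur was raised in \cite{NWW}.

\begin{thmx}[{\cite{CMV}, \cite[Theorem 1.5]{NSTWW}}]\label{C}
In each dimension at least $3$, every finite set of integers containing $0$ is a mapping degree set.
\end{thmx}

Additive submonoids of $\Z$, and their sums and products, are realized in \cite{CMVV}. In these constructions the target depends on the set. We fix the target and determine all of its degree sets.

\begin{thm}[Realization Theorem]\label{real}
Let $N$ be a product of admissible manifolds with $\dim N\geq3$, and let $E\to N$ be a circle bundle with non-torsion Euler class $e$. A set $A\subset\Z$ equals $D(W,E)$ for some $W$ if and only if
\begin{enumerate}
\item $0\in A$, and $A=-A$ in case $-1\in D(E)$; and
\item $A$ is finite if $e$ is not conical, and recursively enumerable if $e$ is conical.
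\end{enumerate}
\end{thm}

Problem 1 has a negative answer already over $3$-manifolds, the lowest dimension allowed by \cite{BG}. There we can also remove the symmetry condition.

\begin{thm}\label{four}
There are an aspherical $3$-manifold $N$ with $\|N\|>0$ and a circle bundle $E\to N$ with non-torsion Euler class such that every recursively enumerable set of integers containing $0$ is $D(W,E)$ for some $4$-manifold $W$.
\end{thm}

\noindent{\bf Remark 2.} The construction of infinitely many degrees (Proposition \ref{twist}) applies to any base. We prove its converse only for products of admissible manifolds. In particular, we do not settle the second question of Problem 1 for all $3$-manifolds, or for irreducible locally symmetric spaces of rank two.

\section{Fiber-preserving maps and maps between $S^1$-bundles}

From now on, $p\colon E\to N$ is a circle bundle with Euler class $e$ over an $n$-manifold. We write $\Gamma=\pi_1(N)$ and $G=\pi_1(E)$, and $z\in G$ is the class of the fiber.

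\begin{proof}[Proof of Theorem \ref{fp}]
(1) Let $p_i$ be the projections and $f$ the given map. By hypothesis, $(p_2f)_*$ factors through $\pi_1(M_1)$. Since $M_2$ is aspherical, $p_2f\simeq gp_1$ for some $g\colon M_1\to M_2$. Lift this homotopy to $E_2$, starting at $f$. It ends at a map covering $g$.

(2) Write $E\to N$ for the bundle. Suppose first that $\pi_k(E)=0$ for $2\le k\le n+1$. Then $E$ is aspherical by the Hurewicz theorem, so $\pi_k(N)=0$ for $k\ge3$ and $0\neq\pi_2(N)\subset\Z$. This makes the universal cover of $N$ a finite-dimensional $K(\Z,2)$, which is impossible.

So there is an essential map $\alpha\colon S^k\to E$ with $2\le k\le n+1$, and $p\alpha$ is also essential. Consider
\[
S^1\times S^{k-1}\times T^{n+1-k}\longrightarrow S^1\times S^{k-1}\xrightarrow{\ q\ }S^k\xrightarrow{\ \alpha\ }E,
\]
where $q$ collapses $S^1\vee S^{k-1}$ and the first circle is the fiber. If this map were homotopic to a fiber-preserving one, then $p\alpha q$ would factor through $S^{k-1}$ up to homotopy. Being constant on $\{1\}\times S^{k-1}$, it would be null-homotopic. But $q^*$ has trivial kernel on $\pi_k(N)$, by the Puppe sequence and the splitting of the suspension of $S^1\times S^{k-1}$.
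\end{proof}

\begin{lem}\label{center}
Suppose that $N$ is aspherical and the finite-index subgroups of $\Gamma$ are center-free. If $P$ is a connected complex and $f\colon P\to E$ is non-zero on $H_{n+1}$, then the centralizer of $f_*\pi_1(P)$ in $G$ is $\langle z\rangle$.
\end{lem}

\begin{proof}
Infinite covers of $E$ have trivial $H_{n+1}$, so $f_*\pi_1(P)$ has finite index. So does its image $\Gamma'$ in $\Gamma$. An element $\gamma\in\Gamma$ centralizing $\Gamma'$ is central in $\langle\Gamma',\gamma\rangle$, hence trivial.
\end{proof}

For a map $f$ between manifolds of equal dimension, Poincar\'e duality defines mutually adjoint transfer maps, $f^!$ in homology and $f_!$ in cohomology. They satisfy
\[
f_*f^!=\deg(f),\qquad f_!(v\cup f^*u)=f_!v\cup u.
\]

\begin{proof}[Proof of Theorem \ref{bundles}]
Let $f\colon E'\to E$ have degree $d\ne0$. The fiber subgroup of $\pi_1(E')$ is central. By Lemma \ref{center} and Theorem \ref{fp}, we may assume that $f$ covers a map $g\colon M\to N$. Let $\delta=\deg(g)$, and let $k$ be the degree of $f$ on the fibers. Then $d=k\delta$ and $g^*e=ke'$, see \cite[Section 3]{NSTWW}. Choose $s\in H_2(N;\Z)$ with $\langle e,s\rangle=\dv(e)$. Then
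\[
0\neq\delta\dv(e)=\langle g^*e,g^!s\rangle=k\langle e',g^!s\rangle.
\]
So $e'$ is not torsion, and $k\dv(e')$ divides $\delta\dv(e)$. Multiplying by $\delta$ gives the divisibility statement. Now \eqref{seifert} follows from $|\delta|\cdot\|N\|\le\|M\|$.
\end{proof}

\section{Finiteness: from infinitely many degrees to a derivation}

In this section we prove that the Euler class is conical if some $D(W,E)$ is infinite. We first show that the preimage of a fiber has bounded complexity. This turns the degree into a polynomial function on a fixed vector space, which we then differentiate. The last step is in the spirit of the variational proofs of rigidity for volumes of representations, as in \cite{BG}.

\subsection{Preimages of points}
Let $Z$ be an aspherical $m$-manifold with universal cover $\tilde Z$, and let $\mu$ generate $H^m_c(\tilde Z;\Z)$. For a finite simplicial complex $K$ and a map $g\colon K\to Z$, let $\hat K\to K$ be the pull-back of $\tilde Z\to Z$, and let $\hat g\colon\hat K\to\tilde Z$ be the induced proper map. Call $Z$ \emph{thin} if, for every $K$, the class $\hat g^*\mu\in H^m_c(\hat K;\Z)$ is represented by an integral simplicial cocycle whose $\ell^1$-norm is bounded independently of $g$.

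\begin{lem}\label{thin}\
\begin{enumerate}
\item Admissible manifolds and their products are thin.
\item Let $Z$ be admissible and let $K$ be a finite complex. The maps $K\to Z$ induce only finitely many homomorphisms $H^k(Z;\Q)\to H^k(K;\Q)$ for $k=2$. For $Z$ of type {\rm(H)} this holds for all $k\geq2$. For $Z$ of type {\rm(S)} we have $H^1(Z;\Q)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $K$ simplicial. Below, ``bounded'' means bounded independently of $g\colon K\to Z$.

\emph{Type} (H). Give $Z$ a finite CW-structure with one vertex, so that $\pi_1(Z)$ is a quotient of the free group $F$ on the edges. We use the canonical representatives of Rips and Sela \cite[Section 4]{RS}, in the following form. For a finite system of equations of length three in a torsion-free hyperbolic group, there is a constant $C$ such that every solution has a lift to $F$ on which each equation evaluates to a conjugate of a word of length at most $C$.

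Apply this with the edges of $K$ as unknowns, its triangles as equations, and the solution given by $g$. We obtain, in degrees at most $2$, an equivariant augmentation-preserving chain map $\varphi\colon C_*(\hat K)\to C_*(\tilde Z)$ that sends each triangle to an integral chain of bounded norm.

An integral cycle in $\tilde Z$ of positive dimension and bounded norm is a sum of boundedly many cycles with connected support. These lie in finitely many orbits, so the cycle bounds a chain of bounded norm. Hence $\varphi$ extends inductively to all degrees, with bounded norm on every simplex of dimension at least $2$. Since $\tilde Z$ is contractible, $\varphi$ is equivariantly chain homotopic to $\hat g_*$. Pulling back a fixed finitely supported representative of $\mu$ by $\varphi$ proves that $Z$ is thin. For $k\geq2$, the quotient maps $C_k(K)\to C_k(Z)$ are bounded integer matrices, which proves (2).

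\emph{Type} (S). In degrees below the real rank, $H^*(Z;\R)$ consists of invariant forms \cite[Chapter VII, \S4]{BW}. So $H^1=0$, and $H^2$ is spanned by the K\"ahler classes of the Hermitian factors, which are bounded classes \cite{CO}. The pull-backs of an integral class of degree $2$ therefore take bounded integer values on generators of $H_2(K;\Z)$. This proves (2).

Write $\tilde Z=\mathcal X_1\times\dots\times\mathcal X_t$ with $\mathcal X_j$ irreducible of dimension $m_j$. Each $\mathcal X_j$ has an equivariant straightening, compatible with faces, whose $m_j$-simplices have volume at most some $v_j$, counted with multiplicity. This is geodesic coning in rank one \cite{IY}, and barycentric straightening in higher rank \cite{LS,CF}. Order the vertices of $K$ and straighten each component $\hat g_j$ of $\hat g$. This changes $\hat g$ by an equivariant homotopy.

For almost every $x=(x_j)\in\tilde Z$, the local degrees of $\hat g_j$ over $x_j$ define an integral $m_j$-cocycle $\nu_j$ on $\hat K$. Since $\mu$ is the product of the local orientation classes at the $x_j$, the finitely supported cocycle $\nu^x=\nu_1\cup\dots\cup\nu_t$ represents $\pm\hat g^*\mu$. For each $m$-simplex $\sigma$ of $\hat K$, the area formula gives
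\[
\int_{\tilde Z}|\nu^x(\sigma)|\,dx\le v_1\cdots v_t .
\]
By equivariance, the integral of $\|\nu^x\|_1$ over a fundamental domain is at most $v_1\cdots v_t$ times the number of $m$-simplices of $K$. So some $\nu^x$ has bounded norm.

\emph{Products.} Given cocycles $\nu,\nu'$ for two factors, pull them back to the fiber product of the two covers of $K$ and take their cup product. The lifts of one simplex of $K$ contribute at most $\|\nu\|_1\|\nu'\|_1$ to its norm.
\end{proof}

Suppose now that $K=W$ is a triangulated manifold. We call $\hat g^*\mu\cap[\hat W]\in H_*(\hat W;\Z)$ the \emph{fiber class} of $g$. For smooth $g$, it is the class of the preimage of a regular value of $\hat g$. The simplicial formula for the cap product shows that, \emph{if $Z$ is thin, the fiber class is represented by an integral simplicial cycle of norm bounded independently of $g$.}

\subsection{A formula for the degree}
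Let $N$ be aspherical and let $e$ be non-torsion. For the rest of this section, cohomology has complex coefficients. By the Gysin sequence, $p^*\colon H^1(N)\to H^1(E)$ is an isomorphism, and the fiber is zero in $H_1(E;\Q)$.

Let $f\colon W\to E$ be a map from an $(n+1)$-manifold and put $g=pf$. Represent the fiber class of $g$ by a sum of loops $\hat\ell_j$ in $\hat W$. Attach discs $D_j$ to $W$ along their projections $\ell_j$, and call the result $Y$. Each $g\ell_j$ is null-homotopic, so $g$ extends to a map $g\colon Y\to N$. The class $\sum[\ell_j]$ is the transfer of a fiber, so it vanishes in $H_1(W;\Q)$. We can therefore choose
\[
\beta\in H_2(Y;\Q)\quad\text{with image }\textstyle\sum[D_j]\in H_2(Y,W;\Q).
\]
This choice can be made from the loops $\ell_j$ alone. Define $\tau\colon H^1(Y)\to H^1(N)$ by $p^*\tau(v)=f_!(v|_W)$.

\begin{lem}\label{key}
For a suitable choice of the sign of $\mu$, independent of $f$, the following hold.
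\begin{enumerate}
\item $\deg(f)=\langle g^*e,\beta\rangle$.
\item Let $y=\sum v_\alpha\cup g^*u_\alpha$, with $v_\alpha\in H^1(Y)$ and $u_\alpha\in H^1(N)$. If $y|_W=0$, then
\[
\sum\tau(v_\alpha)\cup u_\alpha=\langle y,\beta\rangle\, e\quad\text{in }H^2(N).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Make $f$ smooth and let $x$ be a regular value of $pf$. Put $O=p^{-1}(x)$ and $L=f^{-1}(O)$. Let $s\in H_2(N;\Z)$ and write $e(s)=\langle e,s\rangle$. Represent $s$ by a surface in which a disc is mapped to $x$. A section over the complement of that disc gives $\sigma\in H_2(E,O)$ with
\[
p_*\sigma=s,\qquad \partial\sigma=-e(s)[O],
\]
for an orientation of $O$ that does not depend on $s$.

Lefschetz duality identifies the homology sequence of $(E,O)$ with the cohomology sequence of $(E,E\setminus O)$, and likewise for $(W,L)$. So $f^*$ gives a transfer $f^!\sigma\in H_2(W,L)$ with $\partial f^!\sigma=-e(s)[L]$, where $[L]=f^![O]$. For $j\in\{0,1\}$, $v\in H^j(W)$ and $w\in H^{2-j}(E,O)$, we have
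\begin{equation}\label{proj}
\langle v\cup f^*w,f^!\sigma\rangle=\langle f_!v\cup w,\sigma\rangle .
\end{equation}
Indeed, if $\eta\in H^{n-1}(E\setminus O)$ is dual to $\sigma$, then $w\cup\eta$ has compact support in $E\setminus O$ and so defines a class on $E$. Formula \eqref{proj} is the usual projection formula for that class.

Fix a lift $\tilde x$ of $x$. Its preimage $\hat L\subset\hat W$ projects homeomorphically to $L$. We choose the sign of $\mu$ so that $[\hat L]$ is the fiber class. Then $\hat L$ is homologous in $\hat W$ to $\sum\hat\ell_j$. Adding lifts of the discs to such a homology gives a class in $H_2(\hat Y,\hat L)$ with boundary $[\hat L]$. Let $\Delta\in H_2(Y,L)$ be its projection. The class $f^!\sigma+e(s)\Delta$ has zero boundary, so it comes from a class $\bar s\in H_2(Y)$.

The image of $\bar s$ in $H_2(Y,W)$ is $e(s)\sum[D_j]$. So $\bar s-e(s)\beta$ comes from $H_2(W;\Q)$, and
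\begin{equation}\label{first}
\langle y,\bar s\rangle=e(s)\langle y,\beta\rangle\quad\text{for all $y\in H^2(Y)$ with $y|_W=0$.}
\end{equation}

Next let $j\in\{0,1\}$, $v\in H^j(Y)$ and $u\in H^{2-j}(N)=H^{2-j}(N,x)$. The pull-back of $g^*u$ to $(\hat Y,\hat L)$ is zero, since it factors through $H^*(\tilde N,\tilde x)=0$. So $v\cup g^*u\in H^2(Y,L)$ vanishes on $\Delta$. Putting $\tau(1)=\deg(f)$, we get from \eqref{proj} that
\begin{equation}\label{second}
\langle v\cup g^*u,\bar s\rangle=\langle\tau(v)\cup u,s\rangle .
\end{equation}

Since $s$ is arbitrary, \eqref{first} and \eqref{second} give (2). As $p^*e=0$, they also apply to $y=g^*e$, and give $\deg(f)e(s)=\langle g^*e,\beta\rangle e(s)$. Taking $e(s)\neq0$ proves (1).
\end{proof}

\subsection{The derivation}

\begin{prop}\label{necessary}
Let $N=N_1\times\dots\times N_r$ be a product of admissible manifolds. If $D(W,E)$ is infinite for some $W$, then $e$ is conical.
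\end{prop}

\begin{proof}
We may assume that $e$ is not torsion. Triangulate $W$. Since $N$ is thin, for every $f\colon W\to E$ we can take the $\ell_j$ to be edge loops of bounded total length. So only finitely many pairs $(Y,\beta)$ occur.

\smallskip
\noindent{\bf Step I.} \emph{One factor.}
If $r=1$, then for each $Y$ there are finitely many classes $g^*e\in H^2(Y)$, by Lemma \ref{thin}(2). By Lemma \ref{key}(1) there are finitely many degrees. Thus a circle bundle with non-torsion Euler class over a single admissible manifold is strongly inflexible. From now on $r\geq2$.

\smallskip
\noindent{\bf Step II.} \emph{The restriction of $e$ to each $N_i$ is torsion.}
Let $E_i$ be the restriction of $E$ to $N_i$, and let $B_i$ be the product of the other factors. Pull back the universal cover of $B_i$ to $E$ and to $W$. A map $f$ of degree $d$ lifts to a proper map $\hat W\to E_i\times\tilde B_i$ of degree $d$. This lift sends the fiber class of $W\to B_i$ to $\pm d[E_i]$.

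Since $B_i$ is thin, that fiber class is represented by a simplicial cycle of bounded norm. Such cycles, together with their supports, fall into finitely many isomorphism types. So a single homology class of a single finite complex is mapped to infinitely many multiples of $[E_i]$. By Thom \cite{Th}, a positive multiple of this class is represented by a possibly disconnected manifold. One of its components maps to $E_i$ with infinitely many degrees. Step I now shows that $e|_{N_i}$ is torsion.

By the K\"unneth formula we can therefore write
\[
e=\sum_\alpha a_\alpha\cup b_\alpha,\qquad a_\alpha,b_\alpha\in H^1(N).
\]

\noindent{\bf Step III.} \emph{Choice of a tangent vector.}
For each $f$ and each $i$, represent the fiber class of $W\to N_i$ by a simplicial cycle of bounded norm. Let $K_i$ be its support in the corresponding cover of $W$, and let $U_i$ be the image of $H_1(K_i;\C)\to H_1(W;\C)$. There are finitely many possibilities for $U_i$. Together with Lemma \ref{thin}(2), this gives an infinite family $\mathcal S$ of maps $f$, with pairwise distinct degrees, for which the following data do not depend on $f$:
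\begin{itemize}
\item the pair $(Y,\beta)$ and the subspaces $U_i$;
\item the classes $g^*w\in H^k(W)$, for $w\in H^k(N_i)$ with $k\ge2$ and $N_i$ of type (H).
\end{itemize}

Each $f\in\mathcal S$ gives a point $\phi_f=g^*$ of the vector space $\operatorname{Hom}(H^1(N),H^1(Y))$. By Lemma \ref{key}(1), the quadratic polynomial
\[
Q(\phi)=\Big\langle\sum_\alpha\phi(a_\alpha)\cup\phi(b_\alpha),\beta\Big\rangle
\]
satisfies $Q(\phi_f)=\deg(f)$. So $Q$ is non-constant on some irreducible component of the Zariski closure of $\{\phi_f\}$. The smooth points of that component at which the restriction of $Q$ has non-zero differential form a non-empty Zariski open subset, which contains some $\phi_f$. Fix this $f$, and a tangent vector $\psi$ to the component at $\phi_f$ with $dQ(\psi)=1$. Then:
\begin{equation}\label{principle}
\text{a polynomial map that is constant on $\{\phi_f\}_{f\in\mathcal S}$ has derivative zero along $\psi$.}
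\end{equation}
Using the map $\tau$ of this $f$, define
\[
X=\tau\circ\psi\colon H^1(N)\to H^1(N).
\]

\noindent{\bf Step IV.} \emph{The endomorphism $X$ lies in $\g\otimes\C$.}
Factors of type (S) have $H^1=0$. So let $N_i$ be of type (H), and let $u\in H^1(N_i)$.

We first show that $Xu\in H^1(N_i)$. For every map in $\mathcal S$, the class $g^*u$ vanishes on $U_i$, because $u$ vanishes on $\tilde N_i$. By \eqref{principle}, $\psi(u)$ vanishes on $U_i$. Now pull back $\tilde N_i\to N_i$ to get the lift
\[
\hat f\colon\hat W\to\tilde N_i\times E|_{B_i}.
\]
A loop $\gamma$ in $B_i$ lifts to a loop $\tilde\gamma$ in $\{\mathrm{pt}\}\times E|_{B_i}$. The Poincar\'e dual of $\tilde\gamma$ has the form $\eta\cup\mu$, where $\eta\in H^*(E|_{B_i})$ and $\mu$ is the compactly supported generator for $\tilde N_i$. So $\hat f^![\tilde\gamma]$ is, up to sign, the cap product of $\hat f^*\eta$ with the fiber class of $W\to N_i$. It is therefore carried by $K_i$. Its projection to $W$ is $f^![\tilde\gamma]$, since both classes are given by transverse preimages. Hence $f^![\tilde\gamma]\in U_i$, and
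\[
\langle Xu,\gamma\rangle=\langle\psi(u),f^![\tilde\gamma]\rangle=0.
\]
This proves $Xu\in H^1(N_i)$.

The kernel of $p^*$ is the ideal generated by $e$, which restricts to zero on $N_i$ by Step II. So $p^*$ is injective on $H^*(N_i)$.

Suppose that $n_i=\dim N_i\ge3$, and let $w\in H^{n_i-1}(N_i)$. The classes $g^*w$ and $g^*u\cup g^*w$ in $H^*(W)$ are constant on $\mathcal S$. By \eqref{principle}, $\psi(u)\cup g^*w=0$ on $W$. Applying $f_!$ gives $p^*(Xu\cup w)=0$, so $Xu\cup w=0$. As $w$ is arbitrary, $Xu=0$.

Suppose that $n_i=2$, and let $u'\in H^1(N_i)$. The class $g^*u\cup g^*u'$ on $W$ is constant on $\mathcal S$, so $\psi(u)\cup g^*u'+g^*u\cup\psi(u')=0$ on $W$. Applying $f_!$ gives $Xu\cup u'+u\cup Xu'=0$. So $X$ restricts to an element of $\mathfrak{sp}(H^1(N_i))$.

\smallskip
\noindent{\bf Step V.} \emph{Finishing the proof.}
The derivative of $\phi\mapsto\sum\phi(a_\alpha)\cup\phi(b_\alpha)$ along $\psi$ is
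\[
y=\sum_\alpha\big(\psi(a_\alpha)\cup g^*b_\alpha-\psi(b_\alpha)\cup g^*a_\alpha\big)\in H^2(Y).
\]
For every map in $\mathcal S$ we have $(g^*e)|_W=0$. So $y|_W=0$ by \eqref{principle}. Also $\langle y,\beta\rangle=dQ(\psi)=1$. Lemma \ref{key}(2) gives
\[
Xe=\sum_\alpha\big(Xa_\alpha\cup b_\alpha+a_\alpha\cup Xb_\alpha\big)=e.
\]
The equation $Xe=e$ is linear in $X$ and has rational coefficients, so it has a solution in $\g$.
\end{proof}

\section{Infinitely many degrees from torus bundles}

By Theorem \ref{bundles}, the domain we are looking for cannot be a circle bundle when $e$ is not torsion. We will find it as a cycle in a $T^2$-bundle.

Let $N$ be any $n$-manifold. A \emph{twist} is a map $h\colon S^1\times B\to N$, where $B$ is an $(n-2)$-manifold. Let $\theta$ generate $H^1(S^1;\Z)$, write $h^*e=1\times b'+\theta\times b$, and put
\[
\xi_h(e)=h_*\big([S^1]\times(b\cap[B])\big)\in H_{n-2}(N;\Q).
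\]
Consider the condition
\begin{equation}\tag{T}
\text{$e\cap[N]$ is a rational linear combination of classes $\xi_h(e)$.}
\end{equation}

\begin{prop}\label{twist}
Suppose that {\rm(T)} holds. Then there are a space $P\supset E$ of the homotopy type of a finite connected complex, an element $z'\in\pi_1(P)$, and a class $c\in H_{n+1}(P;\Q)$, such that $z$ and $z'$ are central in $\pi_1(P)$ and the following hold.
\begin{enumerate}
\item For every $k\in\Z$ there is a retraction $F_k\colon P\to E$ with $F_{k*}z'=z^k$ and $F_{k*}c=k[E]$. In particular, $E$ is not strongly inflexible.
\item Suppose that $N$ is aspherical and $\|N\|>0$. Let $F\colon P\to E$ satisfy $F_*z=z^a$ and $F_*z'=z^{a'}$. Then, up to homotopy, $F|_E$ covers a map $g\colon N\to N$, and
\[
g^*e=ae,\qquad F_*[E]=a\deg(g)[E],\qquad F_*c=a'\deg(g)[E].
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $h_j\colon S^1\times B_j\to N$ be the twists in (T), taken to be cellular, and let $b_j,b_j'$ be the corresponding classes. Form the $n$-dimensional complex
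\[
Y=N\cup\bigsqcup_j(S^1\times S^1\times B_j),\qquad (1,t,y)\sim h_j(t,y).
\]
Define retractions $g_k\colon Y\to N$ by $g_k(s,t,y)=h_j(s^kt,y)$, and put
\[
e_1=g_0^*e,\qquad e_2=g_1^*e-g_0^*e .
\]
On $N$, the class $g_k^*e$ is $e$. On $S^1\times S^1\times B_j$ it is
\[
1\times1\times b_j'+1\times\theta\times b_j+k\,\theta\times1\times b_j.
\]
Restriction from $S^1\times S^1\times B_j$ to $\{1\}\times S^1\times B_j$ is onto in cohomology. By the Mayer--Vietoris sequence, a class in $H^2(Y;\Z)$ is then determined by its pull-backs to these pieces. Hence
\begin{equation}\label{linear}
g_k^*e=e_1+ke_2 .
\end{equation}
Let $x_j\in H_n(Y)$ be the image of $[S^1\times S^1\times B_j]$. We also have
\begin{equation}\label{caps}
e_1\cap[N]=e\cap[N],\qquad e_2\cap x_j=\pm\xi_{h_j}(e).
\end{equation}

Let $P\to Y$ be the principal $T^2$-bundle with Euler classes $(e_1,e_2)$, and let $z,z'$ be the two circles of its fiber. Its restriction to $N$ is $E\times S^1$, which contains $E=E\times\{1\}$. In the rational homology spectral sequence of $P$, the differential $d^2\colon\mathcal E^2_{n,1}\to\mathcal E^2_{n-2,2}$ is given by
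\[
d^2(x\otimes z)=\pm(e_2\cap x)\otimes[T^2],\qquad
d^2(x\otimes z')=\pm(e_1\cap x)\otimes[T^2].
\]
By (T) and \eqref{caps}, there is a rational combination $x$ of the $x_j$ such that
\[
d^2\big(x\otimes z+[N]\otimes z'\big)=0.
\]
The higher differentials vanish on this element, because the fiber has dimension $2$. Let $c\in H_{n+1}(P;\Q)$ be a class that it represents.

Suppose that a fiber-preserving map $F\colon P\to E$ covers $g\colon Y\to N$ and has degrees $a,a'$ on the two circles. Since $H_{n+1}(E)=H_n(N)\otimes H_1(S^1)$, naturality of the spectral sequence gives
\begin{equation}\label{degree}
F_*c=\big(a\,g_*x+a'g_*[N]\big)\otimes[S^1].
\end{equation}

(1) By \eqref{linear}, the circle bundle associated to $P$ by the character $(s,t)\mapsto st^k$ is $g_k^*E$. This gives a map $F_k\colon P\to E$ covering $g_k$, with $a=1$ and $a'=k$. Its restriction to $E$ is a bundle automorphism. After composing with the inverse, $F_k$ is a retraction. On $S^1\times S^1\times B_j$, the map $g_k$ factors through an $(n-1)$-manifold. So $g_{k*}x=0$, and \eqref{degree} gives $F_{k*}c=k[E]$. By Thom's theorem, $mc$ is represented by a manifold $W$ for some $m>0$. Then $m\Z\subset D(W,E)$.

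(2) By Theorem \ref{fp}(1), we may assume that $F$ covers a map $g\colon Y\to N$. The first two formulas are those for fiber-preserving maps of circle bundles. The manifolds $S^1\times S^1\times B_j$ have zero simplicial volume and $\|N\|>0$, so $g_*x=0$. The third formula now follows from \eqref{degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Propositions \ref{necessary} and \ref{twist}(1), it remains to show that a conical class satisfies (T).

Write $N=\Sigma\times B$ with $\Sigma$ a surface factor. For a loop $\gamma$ in $\Sigma$ with Poincar\'e dual $\gamma^\vee$, define $X_\gamma\in\mathfrak{sp}(H^1(\Sigma;\Q))$ by $X_\gamma u=\langle u,\gamma\rangle\gamma^\vee$. Under the isomorphism $\mathfrak{sp}(H^1)\cong\operatorname{Sym}^2H^1$, these operators are the squares of the integral classes. So, as $\Sigma$ and $\gamma$ vary, they span $\g$.

For the twist $h=\gamma\times\mathrm{id}_B$, with $h^*e=1\times b'+\theta\times b$, the K\"unneth formula gives $X_\gamma e=\gamma^\vee\times b$. Hence $(X_\gamma e)\cap[N]=\pm\xi_h(e)$, and $e\in\g e$ implies (T).
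\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
In (1) we have $\g=0$. In general, $\g e$ lies in $\bigoplus_{i<j}H^1(N_i)\otimes H^1(N_j)$, and only summands involving a surface factor occur.

(2) We may thus assume that $e\in H^1(\Sigma)\otimes H^1(B)$. Let $U$ be the smallest subspace with $e\in U\otimes H^1(B)$. Then $Xe=e$ means $X|_U=\mathrm{id}$. The symplectic Lie algebra contains such an $X$ exactly when $U$ is isotropic.

(3) We may assume that $e\in V_1\otimes V_2$. The decomposition $\mathfrak{sp}(V_1\oplus V_2)=\g\oplus(V_1\otimes V_2)$ is a $\Z/2$-grading, and the equation $Xe=e$ becomes $[X,e]=e$. This forces all positive powers of the endomorphism $e$ to have trace zero, so $e$ is nilpotent. Conversely, if $e$ is nilpotent, the Jacobson--Morozov theorem gives a solution $X\in\mathfrak{sp}(V_1\oplus V_2)$. Its component in $\g$ is again a solution.
\end{proof}

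\section{Realizing sets of integers with a fixed target}

Throughout this section we assume:
\begin{itemize}
\item[$(*)$] $N$ is aspherical, $n\ge3$, $\|N\|>0$, the group $\Gamma$ is Hopfian, its finite-index subgroups are center-free, and $e$ is not torsion.
\end{itemize}
Then $D(E)\subset\{0,\pm1\}$ by Theorem \ref{bundles}. Call $A\subset\Z$ \emph{invariant} if $0\in A$ and $D(E)\cdot A\subset A$. Call it \emph{realizable} if $A=D(W,E)$ for some $W$. Realizable sets are invariant and recursively enumerable.

\subsection{From groups to manifolds}
Let $\pi$ be a finitely presented group. Let $c\in H_{n+1}(\pi;\Z)$ be represented by a possibly disconnected manifold, and put
\[
D(\pi,c)=\{d\in\Z\mid\varphi_*c=d[E]\ \text{for some homomorphism }\varphi\colon\pi\to G\}.
\]
The surgery in the next proof is classical; see \cite{HL} for a similar use.

\begin{lem}\label{union}
Every set $D(\pi,c)$ is realizable. Finite unions of realizable sets are realizable, and so are all finite invariant sets.
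\end{lem}

\begin{proof}
Represent $c$ by $W\to B\pi$. By taking connected sums, and adding copies of $S^1\times S^n$, make $W$ connected and the map onto on $\pi_1$. The kernel is normally generated by finitely many elements. As $\dim W\ge4$, surgery on circles kills them without changing the class represented. Now $\pi_1(W)=\pi$. Since $E$ is aspherical, $D(W,E)=D(\pi,c)$.

Conversely, $D(W,E)=D(\pi_1(W),[W])$ for every $W$. For unions it is therefore enough to prove
\[
D(\pi\times\pi',c+c')=D(\pi,c)\cup D(\pi',c').
\]
The two projections give one inclusion. For the other, let $\varphi\colon\pi\times\pi'\to G$ satisfy $\varphi_*c\neq0$. Then $\varphi(\pi')\subset\langle z\rangle$ by Lemma \ref{center}, so $\varphi_*c'=0$.

Finally, a finite invariant set $A$ is the union of the sets $D(G,d[E])=d\cdot D(E)$ for $d\in A$.
\end{proof}

\begin{prop}\label{re}
Suppose that {\rm(T)} holds. Suppose also that the centralizer of some finite subset of $\Gamma$ is a subgroup $\Lambda\cong\Z^2$ on which $e$ is non-zero. Then every recursively enumerable invariant set $A$ is realizable.
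\end{prop}

\begin{proof}
\noindent{\bf Step I.} \emph{Arithmetic in $G$.}
We express addition and multiplication of exponents of $z$ by finite systems of equations with constants in $G$, following Mal'cev \cite{Mal}.

An element lies in $\langle z\rangle$ if and only if it commutes with a finite generating set of $G$. Addition is the product in $\langle z\rangle$. Let $\mathcal H\subset G$ be the preimage of $\Lambda$. An element lies in $\mathcal H$ if and only if its commutators with finitely many fixed elements lie in $\langle z\rangle$, which is again a finite system of equations. The group $\mathcal H$ is generated by $z$ and lifts $\alpha,\alpha'$ of a basis of $\Lambda$. We have $[\alpha,\alpha']=z^l$, where $l\ne0$ because $e|_\Lambda\ne0$. The commutator on $\mathcal H$ is bilinear. So, for $t_i=z^{k_i}$, we have $k_1k_2=k_3$ if and only if there are $s,s'\in\mathcal H$ with
\[
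[s,\alpha]=[s',\alpha']=1,\qquad[s,\alpha']=t_1^l,\qquad[\alpha,s']=t_2^l,\qquad[s,s']=t_3^l.
\]

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, every recursively enumerable set $R\subset\Z$ is the projection to one coordinate of the integer zero set of a polynomial. So there is a finite system of equations with constants in $G$, with a distinguished unknown $t$, that has a solution with $t=z^k$ if and only if $k\in R$.

\smallskip
\noindent{\bf Step II.} \emph{The groups.}
Take $P,z',c$ from Proposition \ref{twist}, and fix a manifold representing $mc$ for some $m>0$. The retraction $F_0$ lets us regard $G$ as a subgroup of $\pi_1(P)$. For $0\le j<m$, take the system of Step I for
\[
R_j=\{k\in\Z\mid mk+j\in A\}.
\]
Adjoin its unknowns to $\pi_1(P)$ as generators, and its equations as relations, together with the relation $t=z'$. Let $\Pi_j$ be the resulting finitely presented group, and let $c_j\in H_{n+1}(\Pi_j;\Z)$ be the image of $mc+j[E]$.

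By construction, a homomorphism $\pi_1(P)\to G$ that is the identity on $G$ and sends $z'$ to $z^k$ extends to $\Pi_j$ if and only if $k\in R_j$. Applied to $F_{k*}$, this gives $A\subset\bigcup_jD(\Pi_j,c_j)$.

\smallskip
\noindent{\bf Step III.} \emph{There are no other degrees.}
Let $\varphi\colon\Pi_j\to G$ satisfy $\varphi_*c_j=d[E]$ with $d\neq0$. Realize its restriction to $\pi_1(P)$ by a map $F\colon P\to E$. By Lemma \ref{center}, $F_*z=z^a$ and $F_*z'=z^{a'}$ for some integers $a,a'$. Proposition \ref{twist}(2) gives
\[
d=\deg(g)(ma'+ja),\qquad g^*e=ae.
\]
So $\deg(g)\ne0$, and $\deg(g)=\pm1$ because $\|N\|>0$. Then $g_*$ is onto on $\Gamma$, hence an automorphism, and $g$ is a homotopy equivalence. Therefore $\dv(g^*e)=\dv(e)$, which gives $a=\pm1$.

It follows that $\rho=\varphi|_G$ is an automorphism of $G$. The homomorphism $\rho^{-1}\varphi$ is the identity on $G$ and sends $z'$ to $z^k$, where $k=aa'$. So $k\in R_j$, and
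\[
d=a\deg(g)\cdot(mk+j)\in D(E)\cdot A\subset A.
\]
Thus $A=\bigcup_jD(\Pi_j,c_j)$, and Lemma \ref{union} finishes the proof.
\end{proof}

\subsection{The targets}

\begin{proof}[Proof of Theorem \ref{real}]
We check $(*)$. Each factor has positive simplicial volume \cite{Mi,LS}, so $\|N\|>0$ by \cite{Gr}. In the fundamental group of each factor, finite-index subgroups have trivial centralizer. For type (H) this holds because non-trivial elements have cyclic centralizers, and for type (S) by Borel density. The same then holds in $\Gamma$. Torsion-free hyperbolic groups are equationally noetherian \cite{Se}, as are linear groups, and the property passes to finite products. A finitely generated equationally noetherian group is Hopfian, so $\Gamma$ is Hopfian.

If $e$ is not conical, the theorem follows from Theorem \ref{finite} and Lemma \ref{union}.

If $e$ is conical, it satisfies (T), as shown in the proof of Theorem \ref{finite}. Rationally it is a non-zero element of $\bigoplus_{i<j}H^1(N_i)\otimes H^1(N_j)$. So it is non-zero on a torus $\gamma\times\gamma'$, where $\gamma$ and $\gamma'$ are loops in two distinct factors, both of type (H). Let $\Lambda$ be the centralizer of $\gamma$, $\gamma'$ and finite generating sets for the remaining factors. It is a product of two infinite cyclic groups and contains $\gamma$ and $\gamma'$. So Proposition \ref{re} applies.
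\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
As in \cite[Proposition 4.4]{NSTWW}, we use the exterior $M$ of a hyperbolic knot with trivial isometry group, such as $9_{32}$. Let $\mathfrak m$ and $\mathfrak l$ be its meridian and longitude. Let $S$ be a one-holed torus, with simple closed curves $\alpha,\gamma$ meeting once. Put
\[
N=M\cup(S\times S^1),
\]
gluing $\partial S$ to $3\mathfrak m+\mathfrak l$ and the circle factor to $\mathfrak m$. Then
\[
H_1(N;\Z)=\Z\alpha\oplus\Z\gamma\oplus(\Z/3)\mathfrak m.
\]
Let $e$ be Poincar\'e dual to $3\gamma+\mathfrak m$.

The manifold $N$ is Haken, with JSJ pieces $M$ and $S\times S^1$. So it is aspherical, $\|N\|>0$, and $\Gamma$ is residually finite, hence Hopfian. Its finite-index subgroups are center-free, since no finite cover of $N$ is a Seifert manifold. See \cite{AFW} for these facts. Thus $(*)$ holds.

For a loop $\delta$ in $S$, the class $e$ takes the value $\pm3(\delta\cdot\gamma)$ on the torus $\delta\times S^1$. So the twist $h=\delta\times\mathrm{id}$ has $\xi_h(e)=\pm3(\delta\cdot\gamma)[\delta]$. Taking $[\delta]=\alpha$ and $[\delta]=\alpha+\gamma$ proves (T).

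The element $\alpha$ is not peripheral in $S\times S^1$, so it fixes a single vertex of the Bass--Serre tree of the JSJ splitting. Its centralizer in $\Gamma$ is therefore $\Lambda=\langle\alpha\rangle\times\pi_1(S^1)$, on which $e$ is non-zero. By Proposition \ref{re}, it remains to show that $-1\notin D(E)$.

A self-map of degree $-1$ would cover, up to homotopy, a map $g\colon N\to N$ with $g^*e=ke$ and $k\deg(g)=-1$. As $\Gamma$ is Hopfian, $g$ is a homotopy equivalence. By Waldhausen's theorem and the uniqueness of the JSJ decomposition, we may assume that $g$ is a homeomorphism preserving $M$. By Mostow rigidity, its restriction to $(M,\partial M)$ is homotopic to the identity. So $\deg(g)=1$, $g_*\mathfrak m=\mathfrak m$ and $k=-1$. Poincar\'e duality then gives
\[
g_*(3\gamma+\mathfrak m)=-(3\gamma+\mathfrak m).
\]
In $H_1(N;\Z/3)$ this says $\mathfrak m=-\mathfrak m$, a contradiction.
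\end{proof}

\end{document}
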